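\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:uniform}}
\newtheorem*{introB}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gi}{\mathfrak{g}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
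\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\overlap}{overlap}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{On tensor powers of CSS codes with almost linear distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Audoux and Couvreur gave a criterion on a CSS code $\cC$ of length $n$ which
ensures that $d_{\cC\otimes\cD}\geq\kappa\,d_{\cD}$ for every CSS code $\cD$.
We determine the best such $\kappa$ for each $\cC$; it never exceeds $\sqrt n$.
We then give a criterion which takes the check weight $w_{\cD}$ into account and
escapes this limit. For every $\e>0$, we construct one explicit binary CSS code
$\cC$ such that
$d_{\cC^{\otimes\ell}\otimes\cD}\geq n_\ell^{1-\e}d_{\cD}/w_{\cD}$ for every
$\ell$ and every $\cD$ with independent checks, where $n_\ell$ is the length of
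$\cC^{\otimes\ell}$. In particular, the tensor powers of this single code have
dimension and minimum distance at least $n_\ell^{1-\e}$, with checks of weight
$O(\log n_\ell)$. The same parameters are reached by homological powers. No
fixed code achieves the exponent $1$.
\end{abstract}

\maketitle

\section*{Introduction}

A CSS code can be described by a chain complex with three terms, and two codes
can be multiplied by taking the tensor product of their complexes. Lengths and
dimensions essentially multiply under this operation, while check weights only
add. The powers $\cC^{\otimes\ell}$ of a fixed code therefore have checks of
weight logarithmic in their length $n_\ell$. The difficult parameter is the
minimum distance.

The basic lower bound is the main theorem of Audoux and Couvreur \cite{AC}.
Suppose that $\cC$ has independent checks and that each class, in a pair of dual
bases of its homology and cohomology, has $N$ representatives which cover no
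coordinate more than $K$ times. Then
\begin{equation}\label{eq:AC}
  d_{\cC\otimes\cD}\geq\left\lceil\frac NK\,d_{\cD}\right\rceil
  \qquad\text{for every CSS code }\cD. \tag{$*$}
\end{equation}
By iteration, they obtained powers with distance $n_\ell^{\alpha}$ for any
$\alpha<\frac12$. They observed that their criterion stops at this exponent, and
left open whether tensor powers themselves do. Zeng and Pryadko \cite{ZP}
adapted \eqref{eq:AC} to other product codes and computed the distance exactly
when one factor has only two terms. The bound \eqref{eq:AC} is also the one
which certifies the code distance of the recent amplifiers of \cite{LGCEW}.

Products have been taken past the square root in other settings. Bravyi and
Hastings \cite{BH} proved that the homological product $\boxtimes$ of two random
codes has linear distance. Kaufman and Tessler \cite{KT} gained polylogarithmic
factors with products of high-dimensional expanders. The work closest to ours is
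that of Golowich and Guruswami \cite{GG}. They extended the result of \cite{BH}
to a bounded number of factors over large alphabets. They also built subsystem
codes of length $n$ and distance $n^{1-\e}$ by alternating two operations: a
product with a fixed quantum locally testable code, and a weight reduction. None
of these results applies to the powers of a fixed code, for which, to our
knowledge, no exponent above $\frac12$ was known.

Our first result shows that nothing more can be expected from an inequality of
the shape \eqref{eq:AC}. It involves the best possible ratio $N/K$, suitably
understood, which we denote by $\nu_{\cC}$ (Definition \ref{def:nu}). A code is
said to have \emph{full rank} if both its parity-check matrices have independent
rows.

\begin{introA}
For every CSS code $\cC$ of length $n$,
\[
  \inf_{\cD}\frac{d_{\cC\otimes\cD}}{d_{\cD}}=\nu_{\cC}\leq\sqrt n,
\]
where $\cD$ ranges over the full rank CSS codes.
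\end{introA}

The codes $\cD$ that we use to approach the infimum have heavy checks. Our main
result says that, once the largest check weight $w_{\cD}$ is taken into account,
the gain can be almost the whole length, and this for all the powers of one
code.

\begin{introB}
For every $\e>0$ there is an explicit binary CSS code $\cC$ such that, for every
$\ell\geq1$ and every full rank CSS code $\cD$,
\[
  d_{\cC^{\otimes\ell}\otimes\cD}\geq
  \left\lceil\frac{n_\ell^{1-\e}}{w_{\cD}}\,d_{\cD}\right\rceil,
\]
where $n_\ell$ is the length of $\cC^{\otimes\ell}$. The code
$\cC^{\otimes\ell}$ has dimension and minimum distance at least $n_\ell^{1-\e}$,
and the rows and columns of its parity-check matrices have weight
$O(\log n_\ell)$.
\end{introB}

Any code $\cD$ can be given full rank by deleting rows, which does not increase
$w_{\cD}$. The statement on $\cC^{\otimes\ell}$ also holds with a base code of
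full rank, and for homological powers (Corollary \ref{cor:variants}). The
theorem is optimal in two respects: $\e$ cannot be $0$, and the factor
$n_\ell/w_{\cD}$ is the right one up to $n_\ell^{O(\e)}$ (Section
\ref{sec:optimal}).

The code $\cC$ is built from tensor products of Reed--Solomon codes. To show that
a light cycle of $\cC^{\otimes\ell}$ is trivial, we interpolate polynomials which
vanish on its support, in the spirit of \cite{PS}, and we use a free resolution
of the ideal they generate. The degrees in such a resolution grow with $\ell$,
whereas the room available in a fixed code does not. We overcome this with two
classical tools, vanishing with multiplicity (see for instance \cite{DKSS}) and
Frobenius splitting \cite{MR}. Together they allow us to replace the ideal by a
high power, and the excess degree then becomes negligible.

\begin{remark*}
As quantum LDPC codes, our codes are weaker than the asymptotically good ones of
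Panteleev and Kalachev \cite{PK}; the point is that they come from the tensor
product alone. Our proof relies on the structure of $\cC$, and says nothing about
iterated products of random codes, on which a question was raised in \cite{BH}.
\end{remark*}

\subsection*{Organization}
Section \ref{sec:background} collects what we need on complexes, codes and graded
modules. The new criterion is given in Section \ref{sec:criterion}. Section
\ref{sec:overlap} determines the best constant in \eqref{eq:AC}. In Section
\ref{sec:family}, we construct the code $\cC$ and prove that all its powers
satisfy the new criterion. Appendix \ref{app} contains the proof of a statement of
commutative algebra.

\subsection*{Notation}
Vector spaces and unadorned tensor products are over $\F$. In a space with a given
basis, a vector $x$ is identified with its support, so that $v\in x$ means that
the basis vector $v$ occurs in $x$, and $|x|$ is the Hamming weight. Duals carry
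the dual basis $(v^*)$ and tensor products carry the product basis. A code and its
complex are denoted by the same letter, as in $\cC$ and $C$.

\section{Some background}\label{sec:background}

\subsection{Chain complexes}
We follow the conventions of \cite{AC}: differentials $\p_i\colon C_i\to C_{i+1}$
raise the degree. A complex is \emph{short} if it lies in degrees $-1,0,1$. A short
complex is \emph{reduced} if $\p_{-1}$ is injective and $\p_0$ is surjective. The
dual $C^*$ is graded by $(C^*)_i=(C_{-i})^*$. Unless a degree is specified, cycles
and boundaries have degree $0$. \emph{Cocycles} and \emph{coboundaries} of $C$ are
cycles and boundaries of $C^*$. A cycle is \emph{nontrivial} if it is not a
boundary, that is, if some cocycle takes the value $1$ on it. When $C$ has a basis,
$d(C)$ is the least weight of a nontrivial cycle.

\begin{lemma}\label{lem:contract}
Let $C$ be short, let $D$ be reduced, and let $\xi$ be a cycle of $C\otimes D$
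with component $\xi_0$ in $C_0\otimes D_0$. If $p$ and $p'$ are cocycles of $C$ and
$D$, then $(p\otimes1)\xi_0$ and $(1\otimes p')\xi_0$ are cycles of $D$ and $C$.
Moreover, $\xi$ is nontrivial if and only if $(p\otimes p')\xi_0=1$ for some such
pair.
\end{lemma}

\begin{proof}
For the first claim, apply $p$ and $p'$ to the components of $\p\xi=0$ in
$C_0\otimes D_1$ and $C_1\otimes D_0$. For the second, $D$ has homology in degree
$0$ only, so by the K\"unneth formula the cocycles $p\otimes p'$ span the cohomology
of $C\otimes D$ in degree $0$.
\end{proof}

\subsection{CSS codes}
A CSS code $\cC$ is a finite-dimensional short complex $C$ with a basis. Its
parity-check matrices are $\mathbf H_X=\p_0$ and $\mathbf H_Z={}^t\p_{-1}$. Its length
is $\dim C_0$. Its dimension is $\dim H_0(C)$, and is always assumed positive. Its
minimum distance is $d_{\cC}=\min\big(d(C),d(C^*)\big)$. We let $w_{\cC}$ be the
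largest weight of a row of $\mathbf H_X$ or $\mathbf H_Z$, or $1$ if there is no
nonzero row. The code has full rank exactly when $C$ is reduced.

The codes $\cC\otimes\cD$ and $\cC^{\otimes\ell}$ are given by the degrees $-1,0,1$ of
$C\otimes D$ and $C^{\otimes\ell}$. A space $W$ with a basis and an endomorphism $\p$
of square zero gives the code $\mathcal W$ of $W\to W\to W$. Its homological power
$\mathcal W^{\boxtimes\ell}$ comes in the same way from $W^{\otimes\ell}$ and the sum
of the $\ell$ copies of $\p$.

\subsection{Graded modules}
For $r\geq1$, let $S=\F[U_1,V_1,\dots,U_r,V_r]$ be the coordinate ring of
$(\PP^1)^r$. It is graded by $\Z^r$, the degree of $U_i$ and $V_i$ being the $i$-th
unit vector $\mathbf u_i$. An integer used as a degree stands for the constant
vector. Since subscripts are kept for the position in a complex, the part of degree
$d$ of a graded module $M$ is written $[M]_d$. Twists are defined by
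$[S(\alpha)]_d=[S]_{\alpha+d}$.

\begin{prop}\label{prop:resolution}
Let $\rho,c\geq1$ be integers, and let $\gi\subset S$ be an ideal generated by
elements of $[S]_\rho$, whose zero locus in $(\PP^1)^r$ is empty or has codimension at
least $c$. For every large enough integer $Q$, the module $S/\gi^Q$ has a finite graded
free resolution $F=(\cdots\to F_1\to F_0=S)$ such that
\begin{enumerate}
\item[(i)] each $F_i$ is a finite sum of modules $S(-\alpha)$ with
$\alpha\in[0,(\rho+1)Q]^r$;
\item[(ii)] for every $d\in\N^r$, the complex $[\Hom_S(F,S)]_d$ is exact at
$[\Hom_S(F_i,S)]_d$ for all $i<c$.
\end{enumerate}
\end{prop}

The first part is a multigraded form of the linear bound of \cite{CHT,Ko} on the
regularity of powers of an ideal. Both parts are proved in Appendix \ref{app}.

\section{Tensor products of CSS codes}\label{sec:criterion}

\subsection{Definitions}
We shall ask for a decoder which is additive on light syndromes, up to boundaries.

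\begin{defi}\label{def:robust}
Let $\Delta>0$. A complex $E$ with a basis is \emph{$\Delta$--robust} if there is a map
$\sigma\colon\Img\p_0\to E_0$, not required to be linear, with $\p\sigma(y)=y$ for all
$y$ and with the following property. Whenever $m\geq0$, $x\in E_0$ and
$y_1,\dots,y_m\in\Img\p_0$ satisfy
\begin{equation}\label{eq:relation}
  \p x=y_1+\dots+y_m\qquad\text{and}\qquad |x|+|y_1|+\dots+|y_m|<\Delta,
\end{equation}
the cycle $x+\sigma(y_1)+\dots+\sigma(y_m)$ is a boundary. A CSS code $\cE$ is
$\Delta$--robust if both $E$ and $E^*$ are.
\end{defi}

Only the degrees $-1,0,1$ of $E$ matter here. The case $m=0$ gives $d(E)\geq\Delta$.

\subsection{A minimum distance result}
Bounding the distance of a product by filling boundaries in one factor is an idea from
\cite{KT,GG}. The version below needs no bound on the weight of the fillings
$\sigma(y)$, and this is what will make it applicable to all the powers of a code.

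\begin{theo}\label{thm:criterion}
If $\cE$ is a $\Delta$--robust CSS code then, for every full rank CSS code $\cD$,
\[
  d_{\cE\otimes\cD}\geq\left\lceil\frac{\Delta}{w_{\cD}}\,d_{\cD}\right\rceil.
\]
\end{theo}

\begin{proof}
The hypotheses are invariant under duality, so it suffices to bound the weight of a
nontrivial cycle $\xi$ of $E\otimes D$. Write
\[
  \xi=\sum_a y_a\otimes a+\sum_j x_j\otimes j+\xi',
\]
where $a$ and $j$ run over the bases of $D_{-1}$ and $D_0$, and where $y_a\in E_1$,
$x_j\in E_0$ and $\xi'\in E_{-1}\otimes D_1$. The component of $\p\xi=0$ in
$E_1\otimes D_0$ reads
\[
  \p x_j=\sum_{a\,:\,j\in\p a}y_a\qquad\text{for all }j.
\]
Since $D_{-1}\to D_0$ has a left inverse, each $y_a$ is a sum of some of the $\p x_j$,
and so lies in $\Img\p_0$.

By Lemma \ref{lem:contract}, there is a cocycle $p$ of $E$ such that
$\sum_jp(x_j)\,j$ is a nontrivial cycle of $D$. Adding the boundary
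$\sum_ap(\sigma(y_a))\,\p a$ gives the nontrivial cycle
\[
  \sum_j p\Big(x_j+\sum_{a\,:\,j\in\p a}\sigma(y_a)\Big)\,j .
\]
At least $d_{\cD}$ of its coefficients are nonzero. For each of them the argument of $p$
is not a boundary, so $|x_j|+\sum_{a:j\in\p a}|y_a|\geq\Delta$. When these inequalities
are summed, each $|y_a|$ occurs at most $w_{\cD}$ times. Hence
$w_{\cD}|\xi|\geq\Delta d_{\cD}$.
\end{proof}

\subsection{A direct consequence}
Say that a code is \emph{in systematic form} if each of its parity-check matrices has all
unit vectors among its columns. Every code can be put in this form by row operations and
deletion of zero rows.

\begin{cor}
If $\cC$ is in systematic form and $\cD$ has full rank, then
$d_{\cC\otimes\cD}\geq d_{\cC}d_{\cD}/w_{\cD}$.
\end{cor}

\begin{proof}
In $C$, as in $C^*$, the map $\p_0$ has a linear section $\sigma$ which sends basis vectors
to basis vectors. Under \eqref{eq:relation} with $\Delta=d_{\cC}$, the cycle
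$x+\sum\sigma(y_i)$ has weight less than $d_{\cC}$, so it is a boundary.
\end{proof}

This corollary cannot be usefully iterated, since the weight of $\cC^{\otimes\ell}$ grows
with $\ell$ while $d_{\cC}$ stays fixed. In Section \ref{sec:family} we shall instead treat
all the factors of a power at once.

\section{The overlap criterion revisited}\label{sec:overlap}

\subsection{The packing number}
For a finite family $\Omega$ of vectors, possibly with repetitions, $\overlap(\Omega)$ is the
largest number of its members which contain a same basis vector.

\begin{defi}\label{def:nu}
For a nontrivial cycle $g$ of a short complex $C$, let $\nu(C,g)$ be the supremum of
$|\Omega|/\overlap(\Omega)$ over the nonempty finite families $\Omega$ of cocycles $p$ with
$p(g)=1$. Let $\nu_{\cC}$ be the least of the numbers $\nu(C,g)$ and $\nu(C^*,g')$, where $g$
and $g'$ range over the nontrivial cycles of $C$ and $C^*$.
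\end{defi}

The number $\nu(C,g)$ is the value of a fractional packing problem. Let $v_1,\dots,v_n$ be the
basis of $C_0$. By linear programming duality, there are reals $\omega_i\geq0$ such that
\begin{equation}\label{eq:LP}
  \sum_i\omega_i=\nu(C,g),\qquad
  \sum_{i\,:\,p(v_i)=1}\omega_i\geq1\quad\text{for every cocycle $p$ with }p(g)=1.
\end{equation}

\subsection{Some test codes}
The product of a code with its dual contains a cycle given by the identity map. Diagonal
elements of this kind appear in the examples of \cite{BH,ZP}. We use concatenation to give
arbitrary weights to the diagonal.

\begin{lemma}\label{lem:test}
Let $\cC$ be a CSS code of length $n$, let $Z$ be a subspace with
$\Img\p_{-1}\subsetneq Z\subseteq\Ker\p_0$, and let $m_1,\dots,m_n,\mu$ be positive integers.
There is a reduced complex $D$ with a basis such that
\begin{gather*}
  d(D)\geq\min_p\sum_{i\,:\,p(v_i)=1}m_i,\qquad d(D^*)\geq\mu\,d(C),\\
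  d(C\otimes D)\leq\sum_im_i+n(\dim C_{-1}+\dim C_1),
\end{gather*}
where $p$ ranges over the cocycles of $C$ which do not vanish on $Z$. If moreover
$Z=\Ker\p_0$, all $m_i$ equal $\mu$ and $\cC$ has a nonzero check, one can take
$\mu\leq w_{\cD}\leq\max(4,\mu w_{\cC})$.
\end{lemma}

\begin{proof}
Let $B$ be a reduced complex with $B_0=C_0^*$, whose boundaries are $Z^\perp$ and whose cycles are
the cocycles of $C$. When $Z=\Ker\p_0$, we take for its checks maximal independent sets of checks
of $\cC$. The complex $B^*$ is reduced, with boundaries $\Img\p_{-1}$ and cycles $Z$. The identity
of $C_0$ therefore extends to a chain map $B^*\to C$. This map is a cycle $\xi$ of $C\otimes B$
with $\xi_0=\sum_iv_i\otimes v_i^*$. Since $\dim B_{\pm1}\leq n$, its other components have total
weight at most $n(\dim C_{-1}+\dim C_1)$.

Let $G^i$ be the complex of the planar surface code with $d(G^i)=m_i$ and $d((G^i)^*)=\mu$, that is,
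the hypergraph product \cite{TZ} of two repetition codes. It is reduced, of dimension $1$, and its
checks have weight at most $4$. Choose a cycle $g_i$ of weight $m_i$ and a cocycle $h_i$ of weight
$\mu$ with $h_i(g_i)=1$. Put $G=\bigoplus_iG^i$, and define $\gamma\colon B_0\to G_0$ and
$\eta\colon G_0\to B_0$ by $\gamma(v_i^*)=g_i$ and $\eta(x)=\sum_ih_i(x)v_i^*$. Then
$\eta\gamma$ is the identity, $\p\gamma=0$ and $\eta\p=0$. We obtain a reduced complex
\[
  D\colon\quad B_{-1}\oplus G_{-1}\longrightarrow G_0\longrightarrow B_1\oplus G_1,
\]
with maps $(a,a')\mapsto\gamma\p a+\p a'$ and $x\mapsto(\p\eta x,\p x)$. The assertion on $w_{\cD}$
can be read from these formulas.

Let $x$ be a nontrivial cycle of $D$. Its blocks are cycles of the $G^i$, and $x+\gamma\eta x$ is a
boundary of $G$. So $p=\eta x$ is a nontrivial cycle of $B$, that is, a cocycle of $C$ which does not
vanish on $Z$. The $i$-th block of $x$ is nontrivial whenever $p(v_i)=1$. This gives the bound on
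$d(D)$, and the dual argument gives $d(D^*)\geq\mu\,d(B^*)\geq\mu\,d(C)$.

Finally, $\gamma$ and the inclusions of $B_{\pm1}$ form a chain map $B\to D$. It sends $\xi$ to a cycle
of $C\otimes D$ with central component $\sum_iv_i\otimes g_i$, whose weight obeys the announced bound.
Choose $z\in Z$ and a cocycle $p$ of $C$ with $p(z)=1$. Seen as a form on $B_0$, the vector $z$ gives a
cocycle $z\circ\eta$ of $D$, and $p\otimes(z\circ\eta)$ takes the value $p(z)=1$ on our cycle. The latter
is thus nontrivial.
\end{proof}

\subsection{The best uniform constant}
The lower bound in the next statement is essentially the criterion of \cite{AC}, in the form given in
\cite[Lemma 6]{ZP}, and the estimate by $\sqrt n$ is the counting argument of \cite{AC}. The new part is
that the criterion is sharp for every code.

\begin{theo}\label{thm:uniform}
For every CSS code $\cC$ of length $n$, the infimum of $d_{\cC\otimes\cD}/d_{\cD}$ over the full rank CSS
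codes $\cD$ equals $\nu_{\cC}$. Moreover $\nu_{\cC}\leq\sqrt n$.
\end{theo}

\begin{proof}
Let $\xi$ be a nontrivial cycle of $C\otimes D$, with $\xi_0=\sum_iv_i\otimes x_i$. By Lemma
\ref{lem:contract}, there is a cocycle $p'$ of $D$ such that $g=(1\otimes p')\xi_0$ is a nontrivial cycle.
For any cocycle $p$ with $p(g)=1$, the cycle $\sum_ip(v_i)x_i$ pairs to $1$ with $p'$, so
$\sum_{i:p(v_i)=1}|x_i|\geq d_{\cD}$. Summing over a family $\Omega$ of such cocycles gives
$\overlap(\Omega)\,|\xi|\geq|\Omega|\,d_{\cD}$. The same holds for the duals, hence
$d_{\cC\otimes\cD}\geq\nu_{\cC}d_{\cD}$.

Conversely, after exchanging $C$ and $C^*$ if needed, $\nu_{\cC}=\nu(C,g)$ for some $g$. Apply Lemma
\ref{lem:test} with $Z=\Img\p_{-1}+\F g$ and $m_i=\lfloor\mu\omega_i\rfloor+1$, where the $\omega_i$ satisfy
\eqref{eq:LP}. Then $d_{\cD}\geq\mu$ and $d_{\cC\otimes\cD}\leq\mu\nu_{\cC}+O(1)$ as $\mu\to\infty$.

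For the last claim, take $g$ of weight $d(C)$ and a family $\Omega$ as in Definition \ref{def:nu}. Each
member of $\Omega$ meets $g$ and has weight at least $d(C^*)$. Hence $\nu_{\cC}\leq d(C)$ and
$\nu_{\cC}\leq n/d(C^*)$. By symmetry $\nu_{\cC}\leq d(C^*)$, so $\nu_{\cC}^2\leq n$.
\end{proof}

\section{A new family of codes}\label{sec:family}

Throughout this section, we fix integers $b,s\geq4$ and we set
\[
  q=2^s,\qquad e=\frac q4,\qquad t=3e-1,\qquad L=5b^2q^b,\qquad
  \delta=\frac{(e-1)^{b-3}}{(4s)^b}\cdot
\]
The letter $Q$ denotes a power of $2$. The code is defined with $Q=1$; larger values of $Q$ only occur in the
proofs.

\subsection{The construction}
Suppose first that $r=1$, so that $S=\F[U,V]$. Let $R_Q=\F[X]/\big((X^q-X)^Q\big)$. Let $M^Q_0$ be the graded
$S$--module which has a copy of $R_Q$ in every degree $d\in\Z$, and on which $U$ and $V$ act by multiplication
by $X$ and by $1$. The map $\iota\colon S\to M_0^Q$ given in each degree by $f\mapsto f(X,1)$ is injective in
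degrees $d<qQ$. Put $M_1^Q=\Coker\iota$, and let $M^Q$ be the complex $M^Q_0\to M^Q_1$.

For general $r$, let $M^Q$ be the tensor product of $r$ such complexes, one for each pair $(U_i,V_i)$. It is a
complex of graded $S$--modules. By the K\"unneth formula,
\begin{equation}\label{eq:qi}
  \iota\colon[S]_d\longrightarrow[M^Q]_d\quad\text{is a quasi-isomorphism if all }d_i<qQ.
\end{equation}
The complex $[M^1]_t$ is a binary form of the usual resolution of a tensor product of Reed--Solomon codes;
complexes of this kind are the local pieces of the codes of \cite{DLV}.

Now take $r=b$, and let $P^Q$ be the following complex, in degrees $-1$ and $0$:
\begin{equation}\label{eq:P}
  \bigoplus_{i=1}^r S(tQ-2eQ\,\mathbf u_i)^2\longrightarrow S(tQ),\qquad
  (f_i,f'_i)_i\longmapsto\sum_i\big(U_i^{2eQ}f_i+V_i^{2eQ}f_i'\big).
\end{equation}
Let $K=[P^1\otimes_SM^1]_0$. This is a complex of finite-dimensional spaces which begins with
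\[
  K_{-1}=[P^1_{-1}\otimes_SM^1_0]_0,\qquad
  K_0=[P^1_0\otimes_SM^1_0]_0\oplus[P^1_{-1}\otimes_SM^1_1]_0 .
\]
The ring $R_1$ is the product of the fields $\F[X]/(f)$, where $f$ runs over the irreducible factors of $X^q-X$;
these have degree at most $s$. We choose a basis in each field and, for $r=1$, any basis in each $[M_1^1]_d$. The
spaces $K_{-1}$ and $K_0$ receive the product bases.

\begin{defi}
The code $\cC(b,s)$ is the CSS code of the subcomplex
\[
  C=\big(K_{-1}\longrightarrow K_0\longrightarrow\p K_0\big)
\]
of $K$, where the basis of $\p K_0$ is chosen among the images of the basis vectors of $K_0$.
\end{defi}

We have $\dim K_{-1}=2bq^b$ and $\dim K_0\leq(1+2b^2)q^b$, so $C$ has total dimension at most $L$. By
\eqref{eq:qi}, the map $\iota\colon[P^1]_0\to K$ is a quasi-isomorphism. Thus $K$ has homology in degrees $-1$ and
$0$ only, and both maps $[P^1]_0\to C\to K$ are quasi-isomorphisms. The space $H_0([P^1]_0)$ has a basis made of the
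monomials $\prod_iU_i^{a_i}V_i^{t-a_i}$ with $e\leq a_i<2e$. By the K\"unneth formula,
\begin{equation}\label{eq:dim}
  \dim H_0(C^{\otimes\ell})=e^{b\ell}.
\end{equation}

\subsection{Powers and Frobenius maps}
From now on, we fix $\ell\geq1$ and we put $r=b\ell$ and $E=C^{\otimes\ell}$. We keep the name $P^Q$ for the tensor
product of $\ell$ copies of \eqref{eq:P} in disjoint sets of variables. It is a complex in degrees $-\ell,\dots,0$
whose terms are sums of modules $S(d)$ with $d\in[0,tQ]^r$. Its last map is still given by \eqref{eq:P}, and has for
image the twist of the ideal
\[
  \ga=\big(U_i^{2eQ},V_i^{2eQ}\ :\ 1\leq i\leq r\big).
\]
Set $A^Q=P^Q\otimes_SM^Q$. Then $[A^1]_0=K^{\otimes\ell}$, and we have quasi-isomorphisms
\[
  [P^1]_0\overset{\iota}{\longrightarrow}E\subset[A^1]_0,\qquad
  [P^Q]_0\overset{\iota}{\longrightarrow}[A^Q]_0 .
\]

Raising to the $Q$-th power gives $\F$--linear maps $S\to S$ and $R_1\to R_Q$. They induce chain maps
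$\varphi\colon P^1\to P^Q$ and $\varphi\colon A^1\to A^Q$, which multiply the $\Z^r$--degree by $Q$, commute with
$\iota$, and satisfy $\varphi(fv)=f^Q\varphi(v)$ for $f\in S$. Let $\psi\colon S\to S$ be the linear map which sends the
$Q$-th power of a monomial to that monomial, and all other monomials to $0$. It satisfies $\psi(f^Qf')=f\psi(f')$. It
therefore induces a chain map $\psi\colon[P^Q]_0\to[P^1]_0$ such that $\psi\varphi$ is the identity. Using the
quasi-isomorphisms above, we deduce that
\begin{equation}\label{eq:inj}
  \varphi\colon H_0(E)\longrightarrow H_0\big([A^Q]_0\big)\quad\text{is injective.}
\end{equation}
For a linear form $x$ on $E_0$ or $E_{-1}$, we write $\tilde x=x\circ\iota\circ\psi$. This is a linear form on
$[P_0^Q]_0$ or $[P_{-1}^Q]_0$, and $\widetilde{x\circ\p}=\tilde x\circ\p$.

\subsection{The ideal of a small support}
A \emph{cell} is an ideal $I=\big(f_i(U_i,V_i):i\in\Lambda\big)$ of $S$, where $\Lambda\subset\{1,\dots,r\}$ and each
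$f_i$ is the homogenization of an irreducible factor of $X^q-X$. Its \emph{dimension} is $r-|\Lambda|$. We put
$I^{[Q]}=(f_i^Q:i\in\Lambda)$. By the pigeonhole principle, $I^{rQ}\subset I^{[Q]}$.

\begin{lemma}\label{lem:cell}
To each basis vector $v$ of $E$ one can attach a cell $I_v$ of dimension at most $\ell$ such that, for all $Q$, the ideal
$I_v^{[Q]}$ annihilates $\varphi(v)\in A^Q$ and, if $v$ lies in $E_0$ or $E_{-1}$, the form $\widetilde{v^*}$ vanishes on
$[I_v^{[Q]}P^Q]_0$.
\end{lemma}

\begin{proof}
A basis vector of $K_{-1}$ or $K_0$ is a product of $b$ factors. All of them, except at most one, lie in fields
$\F[X]/(f_i)$. The corresponding $f_i$ generate a cell of dimension at most $1$ which annihilates the vector, and also its
image under the $S$--linear map $\p$. This attaches a cell to every basis vector of $C$. For a basis vector $v$ of $E$, let
$I_v$ be generated by the cells of its $\ell$ factors. For a generator $f_i$ of $I_v$, we have
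$f_i^Q\varphi(v)=\varphi(f_iv)=0$.

The image of $\iota$ lies in $P^1\otimes_SM^1_0$, so $v^*\circ\iota=0$ unless $v$ lies there too. In that case $I_v$ has
dimension $0$, and $v^*\circ\iota$ is a coordinate of the reduction modulo $f_1,\dots,f_r$, after setting all $V_i=1$. In
both cases $v^*\circ\iota$ vanishes on $[I_vP^1]_0$, which contains $\psi\big([I_v^{[Q]}P^Q]_0\big)$.
\end{proof}

Call a set $T$ of basis vectors of $E$ \emph{small} if $|T|<\delta^\ell$. Let $\gi_T$ be the ideal generated by
\[
  W_T=[S]_{e-2}\cap\bigcap_{v\in T}I_v^{\,r},
\]
the space of forms of degree $e-2$ which vanish to order $r$ along all the cells of $T$.

\begin{lemma}\label{lem:codim}
If $T$ is small, the zero locus of $\gi_T$ in $(\PP^1)^r$ is empty or has codimension at least $\ell+2$.
\end{lemma}

\begin{proof}
Let $I=(f_i:i\in\Lambda)$ be a cell of dimension at most $\ell$. For $i\in\Lambda$, filter the binary forms of degree $e-2$ by
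their order of divisibility by $f_i$. The successive quotients have dimension at most $s$. Choose a basis adapted to this
filtration and, for $i\notin\Lambda$, any basis. In the resulting basis of $[S]_{e-2}$, every element of total order at least
$r$ lies in $I^r$. At most $4^r$ vectors of $\N^\Lambda$ have a sum less than $r$. So $[I^r]_{e-2}$ has codimension at most
$(e-1)^\ell(4s)^r$ in $[S]_{e-2}$, and $W_T$ has codimension less than
\[
  \delta^\ell(e-1)^\ell(4s)^r=(e-1)^{r-2\ell}.
\]

Let $Y$ be an irreducible component of the zero locus, of dimension $k$. In a standard affine chart which meets $Y$, some $k$ of
the $r$ coordinates are algebraically independent on $Y$. The $(e-1)^k$ monomials in these coordinates with exponents at most $e-2$
are then linearly independent on $Y$. Hence $W_T$ has codimension at least $(e-1)^k$. It follows that
$r-k\geq2\ell+1\geq\ell+2$.
\end{proof}

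There are finitely many small sets. We can therefore \emph{fix} $Q$ so large that Proposition \ref{prop:resolution} applies to all
the $\gi_T$, with $\rho=e-2$ and $c=\ell+2$. We put $J_T=\gi_T^Q$ and we let $F^T$ be the resolution of $S/J_T$ so obtained. Its
summands are modules $S(-\alpha)$ with
\begin{equation}\label{eq:shifts}
  \alpha\in[0,(e-1)Q]^r.
\end{equation}
If $T'\subset T$, then $J_T\subset J_{T'}$. For $v\in T$, we have $J_T\subset I_v^{rQ}\subset I_v^{[Q]}$. By Lemma \ref{lem:cell},
\begin{align}
  J_T\,\varphi(x)&=0&&\text{for every vector $x$ supported in $T$,}\label{eq:kill}\\
  \tilde x\big([J_TP^Q]_0\big)&=0&&\text{for every form $x$ on $E_0$ or $E_{-1}$ supported in $T$.}\label{eq:killdual}
\end{align}

\subsection{Robustness of the powers}
For a small set $T$, let $B^T$ be the total complex $[\Hom_S(F^T,A^Q)]_0$, in which $\Hom_S(F_i^T,A^Q_j)$ has degree $i+j$.

\begin{lemma}\label{lem:acyclic}
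$H_0(B^T)=H_1(B^T)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:shifts}, the terms of $\Hom_S(F^T,P^Q)$ are sums of modules $S(d)$ with all $d_i\leq tQ+(e-1)Q<qQ$. Since
$B^T=[\Hom_S(F^T,P^Q)\otimes_SM^Q]_0$, it follows from \eqref{eq:qi} that $B^T$ is quasi-isomorphic to $[\Hom_S(F^T,P^Q)]_0$.
Filter the latter by the position $j\in\{-\ell,\dots,0\}$ in $P^Q$. The $j$-th quotient is a sum of complexes
$[\Hom_S(F^T,S)]_d$ with $d\in\N^r$, shifted by $j$. By Proposition \ref{prop:resolution}(ii), it has no homology in degrees less than
$\ell+2+j$, and $\ell+2+j\geq2$.
\end{proof}

\begin{prop}\label{prop:primal}
The complex $E$ is $\delta^\ell$--robust.
\end{prop}

\begin{proof}
Evaluation at $1\in F_0^T$ is a chain map $\pi\colon B^T\to[A^Q]_0$. For $x\in E$ supported in $T$, let $\hat x\in B^T$ send
$1\in F^T_0$ to $\varphi(x)$ and vanish on the other $F_i^T$. The image of $F_1^T\to F^T_0$ is $J_T$. So, by \eqref{eq:kill}, the
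differential of $\hat x$ sends $1$ to $\varphi(\p x)$ and vanishes on the other $F_i^T$. If $T'\subset T$, the surjection
$S/J_T\to S/J_{T'}$ lifts to a graded map of resolutions which is the identity on $F_0$. It induces a chain map $B^{T'}\to B^T$ which
commutes with $\pi$ and sends $\hat x$ to $\hat x$. Finally, by \eqref{eq:inj}, we can choose a linear left inverse
$\theta\colon H_0([A^Q]_0)\to H_0(E)$ of $\varphi$.

We now define $\sigma$. Let $y\in\Img\p_0$. If its support $T$ is not small, let $\sigma(y)$ be any preimage of $y$. Otherwise $\hat y$ is a
cycle of degree $1$ in $B^T$, so $\hat y=\p u_y$ for some $u_y$, by Lemma \ref{lem:acyclic}. Then $\p\pi(u_y)=\varphi(y)$. For any preimage
$x'$ of $y$, the element $\varphi(x')+\pi(u_y)$ is thus a cycle. By adding a suitable cycle of $E$ to $x'$, we get a preimage $\sigma(y)$ such
that
\begin{equation}\label{eq:normalization}
  \theta\text{ vanishes on the class of }\varphi(\sigma(y))+\pi(u_y).
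\end{equation}

Let $x,y_1,\dots,y_m$ satisfy \eqref{eq:relation} with $\Delta=\delta^\ell$. The union $T$ of their supports is small. Let $u_i$ be the image
of $u_{y_i}$ in $B^T$. Then $\hat x+\sum_iu_i$ is a cycle of degree $0$ in $B^T$, hence a boundary by Lemma \ref{lem:acyclic}. Applying $\pi$, we
see that $\varphi(x)+\sum_i\pi(u_{y_i})$ is a boundary. Therefore the cycles
\[
  \varphi\Big(x+\sum_i\sigma(y_i)\Big)\qquad\text{and}\qquad\sum_i\Big(\varphi(\sigma(y_i))+\pi(u_{y_i})\Big)
\]
are homologous. Applying $\theta$ and using \eqref{eq:normalization}, we find that the class of $x+\sum_i\sigma(y_i)$ in $H_0(E)$ is zero.
\end{proof}

\subsection{Robustness of their duals}

\begin{lemma}\label{lem:tor}
For every small set $T$,
\[
  [\ga+J_T]_{tQ}=[S]_{tQ}\qquad\text{and}\qquad[\ga\cap J_T]_{tQ}=[\ga J_T]_{tQ}.
\]
\end{lemma}

\begin{proof}
The coefficient of $\prod_i(U_iV_i)^{2eQ-1}$ in a product defines a perfect pairing between $[S/\ga]_d$ and $[S/\ga]_{4eQ-2-d}$, for which
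multiplication by any element of $S$ is self-adjoint. Take $d=tQ-\alpha$ with $\alpha$ as in \eqref{eq:shifts}. The complementary degree is
$(e+1)Q-2+\alpha$. All its entries are less than $2eQ$, so $S/\ga$ and $S$ agree in this degree. The complex $[F^T\otimes_SS/\ga]_{tQ}$ is thus dual to
$[\Hom_S(F^T,S)]_{(e+1)Q-2}$. By Proposition \ref{prop:resolution}(ii), the modules
\[
  \Tor_0^S(S/J_T,S/\ga)=S/(\ga+J_T)\quad\text{and}\quad\Tor_1^S(S/J_T,S/\ga)=(\ga\cap J_T)/\ga J_T
\]
vanish in degree $tQ$.
\end{proof}

\begin{prop}\label{prop:dual}
The complex $E^*$ is $\delta^\ell$--robust.
\end{prop}

\begin{proof}
The differential of $E^*$ sends a form $x$ on $E_0$ to the form $x\circ\p$ on $E_{-1}$. Let $y=x'\circ\p$ be in its image. If the support $T$ of $y$ is not
small, put $\sigma(y)=x'$. Otherwise, by Lemma \ref{lem:tor}, every $z\in[P^Q_0]_0=[S]_{tQ}$ can be written
\begin{equation}\label{eq:decomposition}
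  z=\p\beta+z',\qquad\beta\in[P^Q_{-1}]_0,\quad z'\in[J_T]_{tQ},
\end{equation}
and we set $\lambda_y(z)=\tilde y(\beta)$. This does not depend on the decomposition. Indeed, if $\p\beta\in J_T$, then $\p\beta\in\ga J_T$ by Lemma
\ref{lem:tor}. So $\beta$ is the sum of an element of $[J_TP^Q_{-1}]_0$ and of an element of $\Ker\p$. The form $\tilde y$ vanishes on the first by
\eqref{eq:killdual}, and on the second because $\tilde y=\widetilde{x'}\circ\p$.

Thus $\lambda_y$ is a linear form with $\lambda_y\circ\p=\tilde y$. The forms $\lambda_y\circ\varphi$ and $x'\circ\iota$ on $[P^1_0]_0$ agree on boundaries,
since composing either with $\p$ gives $y\circ\iota$. As $\iota$ is an isomorphism on $H_0$, their difference is $p\circ\iota$ for some cocycle $p$ of $E$. We put
$\sigma(y)=x'+p$, so that
\[
  \sigma(y)\circ\p=y\qquad\text{and}\qquad\sigma(y)\circ\iota=\lambda_y\circ\varphi.
\]

Let $x,y_1,\dots,y_m$ satisfy \eqref{eq:relation} in $E^*$ with $\Delta=\delta^\ell$, and let $T$ be the union of their supports. Given $f\in[P^1_0]_0$,
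decompose $z=\varphi(f)$ as in \eqref{eq:decomposition}. Since $T$ contains the support of $y_i$, this decomposition may be used to compute each
$\lambda_{y_i}(z)$. Moreover $\tilde x(z')=0$ by \eqref{eq:killdual}. Hence
\[
  x(\iota f)=\tilde x(z)=\tilde x(\p\beta)=\sum_i\tilde y_i(\beta)=\sum_i\lambda_{y_i}(z)=\sum_i\sigma(y_i)(\iota f).
\]
The cycles $\iota f$ represent all the classes of $H_0(E)$. So the cocycle $x+\sum_i\sigma(y_i)$ vanishes on all cycles, and it is a coboundary.
\end{proof}

\subsection{Parameters of iterated powers}

\begin{theo}\label{thm:main}
Let $\cC=\cC(b,s)$. For every $\ell\geq1$, the code $\cC^{\otimes\ell}$ has length $n_\ell\leq L^\ell$, dimension $e^{b\ell}$ and minimum distance at least
$\delta^\ell$. The rows and columns of its parity-check matrices have weight at most $\ell L\leq L\log_2n_\ell$. For every full rank CSS code $\cD$,
\[
  d_{\cC^{\otimes\ell}\otimes\cD}\geq\left\lceil\frac{\delta^\ell}{w_{\cD}}\,d_{\cD}\right\rceil.
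\]
If $0<\e<1$, $b>3/\e$ and $s$ is large enough, then $e^{b\ell}\geq\delta^\ell\geq L^{(1-\e)\ell}\geq n_\ell^{1-\e}$ for all $\ell$.
\end{theo}

\begin{proof}
The complex $C$ has total dimension at most $L$ and $\dim C_0\geq2$, so $2^\ell\leq n_\ell\leq L^\ell$. The differential of $C^{\otimes\ell}$ is a sum of $\ell$
matrices whose rows and columns have weight at most $L$. The dimension is given by \eqref{eq:dim}. By Propositions \ref{prop:primal} and \ref{prop:dual}, the code
$\cC^{\otimes\ell}$ is $\delta^\ell$--robust. This gives its minimum distance and, by Theorem \ref{thm:criterion}, that of its products. Finally $e^b\geq\delta$
and, for fixed $b$, the ratio $\log\delta/\log L$ tends to $1-3/b$ as $s$ tends to infinity.
\end{proof}

The matrix $\mathbf H_Z$ of $\cC(b,s)$ has redundant rows. They are not needed for the distance of the powers. Let $C'\subset C$ be obtained by keeping, in degree $-1$,
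a set of basis vectors whose images form a basis of $\Img\p_{-1}$. The code $\cC'$ has full rank. Let $\mathcal W$ be the code given by the total space of $C'$ and its
differential.

\begin{cor}\label{cor:variants}
The codes $(\cC')^{\otimes\ell}$ and $\mathcal W^{\boxtimes\ell}$ have length at most $L^\ell$, dimension $e^{b\ell}$, minimum distance at least $\delta^\ell$, and row and
column weights at most $\ell L$.
\end{cor}

\begin{proof}
The subcomplex $E'=(C')^{\otimes\ell}$ of $E$ is spanned by basis vectors. By the K\"unneth formula, its homology lies in degree $0$ and maps isomorphically to $H_0(E)$. This gives
the dimension and $d(E')\geq d(E)\geq\delta^\ell$. Lengths and weights are bounded as before.

Let $x$ be a cocycle of $E'$ with small support $T$, and extend it by zero to $E_0$. The cycles $\iota f$, for $f\in[P_0^1]_0$, lie in $C_0^{\otimes\ell}\subset E'_0$ and represent all
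of $H_0(E')$. Decomposing $\varphi(f)$ as in \eqref{eq:decomposition} and using \eqref{eq:killdual}, we get $x(\iota f)=x(\iota\p\psi\beta)$. The cycle $\iota\p\psi\beta$ of $E'$ is a
boundary in $E$, hence in $E'$, so this value is $0$. Thus $x$ is a coboundary, and $d((E')^*)\geq\delta^\ell$.

The code $\mathcal W^{\boxtimes\ell}$ is given by the total space of $E'$. Since $E'$ has homology in degree $0$ only, the degree $0$ component of a nontrivial cycle or cocycle is again
nontrivial. As noted in \cite{AC}, the dimension and the distance are therefore unchanged.
\end{proof}

\subsection{Optimality}\label{sec:optimal}

\begin{remark}
No fixed code allows $\e=0$. If $\cC$ has length $n\geq2$, then $d_{\cC}\leq(n+1)/2<n$ by the quantum Singleton bound. Powers of nontrivial cycles and cocycles are nontrivial, so
$d_{\cC^{\otimes\ell}}\leq d_{\cC}^{\,\ell}$, whereas $n_\ell\geq n^\ell$. The supremum of the exponents reached by the tensor powers of a CSS code is thus $1$, and it is not attained.
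\end{remark}

\begin{remark}
By Theorem \ref{thm:uniform}, the factor $w_{\cD}$ cannot be removed from Theorem \ref{thm:main} when $\e<\frac12$. It is in fact the right one at every scale. Assume $\delta\geq L^{1-\e}$, let
$1\leq\mu\leq L^\ell$, and apply Lemma \ref{lem:test} to $\cC^{\otimes\ell}$ with $Z=\Ker\p_0$ and all $m_i=\mu$. We get a full rank code $\cD$ with $\mu\leq w_{\cD}\leq\ell L\mu$ and
$d_{\cD}\geq\mu\delta^\ell$, for which
\[
  d_{\cC^{\otimes\ell}\otimes\cD}\leq2L^{2\ell}\leq2\ell L\cdot\frac{L^{(1+\e)\ell}}{w_{\cD}}\,d_{\cD}.
\]
Theorem \ref{thm:main} gives the lower bound $L^{(1-\e)\ell}d_{\cD}/w_{\cD}$ for the same quantity.
\end{remark}

\appendix

\section{Resolutions of powers of an ideal}\label{app}

We prove Proposition \ref{prop:resolution}. We use three standard facts, for which we refer to \cite[Chapters 18 and 19]{Ei} and \cite[Chapter III]{Ha}.
\begin{itemize}
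\item A finitely generated graded module over a positively multigraded polynomial ring has a finite resolution by graded free modules of finite rank.
\item If $J$ is an ideal of height at least $c$ in a regular local ring $R$, then $\Ext^i_R(R/J,R)=0$ for $i<c$.
\item For $d\in\N^r$, the line bundle $\mathcal O(d)$ on $(\PP^1)^r$ has $[S]_d$ as its space of sections, and has no higher cohomology.
\end{itemize}

\begin{proof}[Proof of {\rm(i)}]
Let $g_1,\dots,g_m\in[S]_\rho$ generate $\gi$. Grade $S'=S[Y_1,\dots,Y_m]$ by $\Z^r\times\Z$, with $Y_j$ of degree $(\rho,1)$. The Rees algebra $\bigoplus_{Q\geq0}\gi^Q$ is a graded quotient of $S'$, through
$Y_j\mapsto g_j$. Choose a finite graded free resolution of it over $S'$. Its part of degree $Q$ for the last grading is a finite graded free resolution of $\gi^Q$ over $S$. A summand $S'(-\beta,-k)$
contributes to this part finitely many copies of $S(-\alpha)$, with $\alpha=\beta+(Q-k)\rho$. Only finitely many pairs $(\beta,k)$ occur, and they do not depend on $Q$. So all entries of $\alpha$ are
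$\rho Q+O(1)$, and they lie in $[0,(\rho+1)Q]$ for large $Q$. Appending $F_0=S$ gives the resolution $F$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
The sheaves associated with $F$ on $(\PP^1)^r$ form a locally free resolution of a coherent sheaf $\mathcal O/\mathcal J$, which is supported on the zero locus of $\gi$. Applying
$\mathcal{H}om(-,\mathcal O(d))$ gives a complex whose hypercohomology is $\Ext^i(\mathcal O/\mathcal J,\mathcal O(d))$. Its terms are sums of line bundles $\mathcal O(d+\alpha)$ with $d+\alpha\in\N^r$.
These have no higher cohomology, so the hypercohomology is the homology of the complex of global sections, which is $[\Hom_S(F,S)]_d$. On the other hand, $(\PP^1)^r$ is smooth, so the sheaves
$\mathcal{E}xt^i(\mathcal O/\mathcal J,\mathcal O(d))$ vanish for $i<c$. By the local-to-global spectral sequence, so do the groups $\Ext^i(\mathcal O/\mathcal J,\mathcal O(d))$.
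\end{proof}

\end{document}
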